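\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\mathbf I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\KN}{\mathrm{KN}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{\textbf{From the self-dual Yang-Mills equation to the\\ Kaup-Newell flows: the smallest gauge group}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
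The Fokas-Lenells (FL) system, which is the first negative Kaup-Newell flow, is known to be a reduction of the $\mathrm{SL}(2)$ self-dual Yang-Mills (SDYM) equation. We treat an arbitrary positive, negative or mixed flow of the matrix Kaup-Newell hierarchy, with an $N\times N$ Lax pair and a dispersion curve of degree $d+1$. We show that it is a reduction of the four-dimensional SDYM equation itself, with gauge group $\mathrm{SL}(Nd)$, or $\mathrm{Sp}(2d)$ when $N=2$. We then prove that this size is optimal. For every non-trivial local reduction along a plane that is not totally null, the gauge algebra contains $d$ commuting copies of $\fsl(N)$. The proof uses Cauchy matrix solutions and assumes no relation between the reduction and the known Lax pair. In particular, the derivative nonlinear Schr\"odinger and FL systems are the only flows that arise in this way from $\mathrm{SL}(2)$, and no finite-dimensional group yields all the flows.

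\begin{description}
\item[Keywords:] self-dual Yang-Mills equation, Ward's conjecture, Kaup-Newell hierarchy, Fokas-Lenells equation, Cauchy matrix solution
\end{description}
\end{abstract}

\section{Introduction}\label{sec-1}

The self-dual Yang-Mills (SDYM) equation \cite{Yang,MW} states that the operators
\begin{equation}\label{LM}
L=D_w-\mu D_{\tilde z},\qquad M=D_z-\mu D_{\tilde w},\qquad D_i=\partial_i+A_i,
\end{equation}
commute for all $\mu$. The gauge potentials $A_i$ are functions of $(z,\tilde z,w,\tilde w)\in\C^4$ with values in a Lie algebra $\fg$. Imposing two symmetries produces many soliton equations, among them the Korteweg-de Vries (KdV) and nonlinear Schr\"odinger (NLS) equations \cite{MS,MW}. Ward conjectured that perhaps all integrable equations descend from the SDYM equation or from its generalizations \cite{Ward}.

Li, Liu and Zhang \cite{LLZ} added the Fokas-Lenells (FL) system \cite{Fokas,LF}
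\begin{equation}\label{FL}
u_{xt}-u-2\mathrm iuvu_x=0,\qquad v_{xt}-v+2\mathrm ivuv_x=0
\end{equation}
to the list. They derived it with gauge group $\mathrm{SL}(2)$ and realized the reduction on Cauchy matrix solutions. The system \eqref{FL} is one flow of the Kaup-Newell (KN) hierarchy \cite{KN}, whose positive, negative and mixed flows are described in \cite{FGZ}. This paper determines, for each of these flows, the smallest gauge group from which it can be obtained.

The result of \cite{LLZ} has been extended in several directions. M\"uller-Hoissen and Ye treated matrix versions of \eqref{FL} \cite{MHY1,MHY2}. Li, Maruno and Zhang obtained the derivative NLS hierarchies from the SDYM \emph{hierarchy} \cite{LMZ1} and $(2+1)$-dimensional systems from a single symmetry \cite{LMZ2}. Li and Zhang gave a Sato-theoretic account \cite{LZ}. Earlier links between soliton hierarchies and self-dual fields are found in \cite{ACT,MSi,FG}. In \cite{LMZ1,LZ} the gauge group stays fixed. A higher flow is reached through a recursion that involves the times of the lower flows, so it is not a two-dimensional symmetry reduction of the single equation $[L,M]=0$. To our knowledge, the gauge group that such a reduction requires has not been determined.

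Let the flow have an $N\times N$ Lax pair and a dispersion curve of degree $d+1$. Our results are the following.
\begin{itemize}
\item The flow is a reduction of the SDYM equation by two translations, with $\fg=\fsl(Nd)$. For $N=2$ one can take $\fg=\mathfrak{sp}(2d)$ (Theorem \ref{thm-1}).
\item In every non-trivial reduction to the flow, in the sense of Definition \ref{def}, $\fg$ contains $\fsl(N)^{\oplus d}$. Hence the matrix size $Nd$ cannot be lowered (Theorem \ref{thm-2}).
\end{itemize}
The system \eqref{FL} is the case $N=2$, $d=1$.

The first result uses restriction of scalars, a classical way of linearizing a matrix polynomial. The second is the main contribution. It concerns all possible gauge potentials, depending on derivatives of any order. Its proof uses resonances of small-amplitude waves, an idea that goes back to Zakharov and Schulman \cite{ZS}. It is also related to the work of Igonin and Manno \cite{IM}, who determined by other means the Lie algebras that govern all Lax pairs of the NLS equation.

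Section \ref{sec-2} defines the flows and constructs the reductions. Section \ref{sec-3} gives Cauchy matrix solutions and extracts their three-wave interaction. The lower bound is proved in section \ref{sec-4}, and section \ref{sec-5} contains concluding remarks. Appendix \ref{app} extends the bound from translations to other conformal symmetries.

\section{From SDYM to the Kaup-Newell flows}\label{sec-2}

\subsection{The SDYM equation with two translational symmetries}

The metric on $\C^4$ is $dz\,d\tilde z-dw\,d\tilde w$. Let $H\subset\C^4$ be a plane and let $(x,t)$ be linear coordinates on $\C^4/H$. For potentials depending only on $(x,t)$, the operators \eqref{LM} become
\begin{equation}\label{W}
\begin{pmatrix}L\\ M\end{pmatrix}=W(\mu)\begin{pmatrix}\partial_x\\ \partial_t\end{pmatrix}+\begin{pmatrix}\cA\\ \cB\end{pmatrix},\qquad
\cA=A_w-\mu A_{\tilde z},\quad \cB=A_z-\mu A_{\tilde w}.
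\end{equation}
The $2\times2$ matrix $W$ is independent of $(x,t)$. All terms have degree at most one in $\mu$. We therefore regard $\mu$ as a point of $\mathbb P^1$ and may change it by a M\"obius transformation.

If $W(\mu_0)=0$, then $H$ is the totally null plane spanned by $\partial_w-\mu_0\partial_{\tilde z}$ and $\partial_z-\mu_0\partial_{\tilde w}$. If $\det W\equiv0$, then $H$ meets each of these planes, so it contains infinitely many null lines. We assume that $H$ is \emph{not totally null}, and hence
\begin{equation}\label{nn}
W(\mu)\neq0\ \text{ for all }\mu\in\mathbb P^1,\qquad \det W\not\equiv0 .
\end{equation}
Call $\mu\in\C$ \emph{regular} if $\det W(\mu)\neq0$, and put $(\cU,\cV)^T=-W^{-1}(\cA,\cB)^T$. The SDYM equation is then equivalent to
\begin{equation}\label{flat}
[\partial_x-\cU,\partial_t-\cV]=0\quad\text{for all regular }\mu .
\end{equation}

\subsection{The flows}

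Let $N=N_1+N_2$ and $\sigma=\diag(\Id_{N_1},-\Id_{N_2})$, and split $N\times N$ matrices into blocks accordingly. For a series $X=\sum X_j\lambda^j$, let $X_+$ consist of the terms with $j\ge1$ and the lower left block of $X_0$. Put $X_-=X-X_+$. The KN spectral matrix is
\begin{equation}
U=\begin{pmatrix}\frac\lambda2\Id&\lambda q\\ r&-\frac\lambda2\Id\end{pmatrix}.
\end{equation}
There is a unique power series $S^\infty$ in $\lambda^{-1}$ such that $S^\infty_x=[U,S^\infty]$, $(S^\infty)^2=\Id$, and the constant term is block upper triangular with diagonal part $\sigma$. Its coefficients are differential polynomials in $q,r$, and $U=\frac12(\lambda S^\infty)_+$. For the negative flows we introduce
\begin{equation}\label{S0}
S^0=\begin{pmatrix}(\Id+4bc)^{1/2}&-2b\\ 2c&-(\Id+4cb)^{1/2}\end{pmatrix},\qquad
b=\sum_{j\ge1}u_j\lambda^j,\quad c=\sum_{j\ge1}v_j\lambda^{j-1}.
\end{equation}

Let $\Omega(\lambda)=\sum c_j\lambda^j$ be a non-constant Laurent polynomial with $c_1=0$. (A term $c_1\lambda$ is absorbed by $x\to x+c_1t$.) Let $m\geq0$ be the order of its pole at $0$. Let $n$ be the order of its pole at $\infty$, with $n=1$ if there is none. We set
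\begin{equation}
d=m+n-1\ge1,
\end{equation}
so that the dispersion curve $\omega=\Omega(k)$ has degree $d+1$. The flow $\KN(\Omega)$ is
\begin{equation}\label{flow}
U_t-V_x+[U,V]=0,\qquad V=\tfrac12(\Omega S^\infty)_++\tfrac12(\Omega S^0)_-.
\end{equation}
Its unknowns are $q,r$ and $u_j,v_j$ for $1\le j\le m$.

The choice $\Omega=\lambda^2$ gives the derivative NLS system. For $\Omega=\lambda^{-1}$ and $(u,v)=(u_1,v_1)$ one finds $q=u_x$, $r=v_x$ and
\[
u_{xt}=u+uvu_x+u_xvu,\qquad v_{xt}=v-vuv_x-v_xuv .
\]
In the scalar case this becomes \eqref{FL} after $v\to\mathrm iv$.

Linearized at zero, $\KN(\Omega)$ has two types of \emph{plane waves} for each wave number $k\neq0$:
\begin{equation}\label{waves}
\begin{aligned}
&\text{type }+:&& q=k\alpha y,&& u_j=k^{1-j}\alpha y,&& y=e^{kx+\Omega(k)t},\\
&\text{type }-:&& r=-k\beta y,&& v_j=k^{1-j}\beta y,&& y=e^{-kx-\Omega(k)t}.
\end{aligned}
\end{equation}
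The remaining unknowns vanish. The amplitudes $\alpha$ and $\beta$ are constant $N_1\times N_2$ and $N_2\times N_1$ matrices.

\begin{definition}\label{def}
Let $\fg\subset\mathfrak{gl}(R,\C)$ be a Lie algebra and let $H$ be a plane that is not totally null. A \emph{reduction} to $\KN(\Omega)$ consists of four $\fg$-valued functions $A_i$ of the unknowns and finitely many of their $x$- and $t$-derivatives. They are holomorphic near zero, and they solve the SDYM equation whenever the unknowns solve $\KN(\Omega)$. The reduction is \emph{exact} if the converse also holds.

Let $A_i^0$ be the potentials of the zero solution. The reduction is \emph{trivial} if every plane wave is mapped to an infinitesimal gauge transformation, that is, $\delta A_i=-\partial_i\chi-[A^0_i,\chi]$ for some matrix function $\chi(x,t)$.
\end{definition}

\subsection{Dimensional reduction to $\KN(\Omega)$}

We change the spectral parameter to $\mu=f(\lambda)$, where
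\begin{equation}
f(\lambda)=\sum_{j\ge2}c_j\lambda^{j-1}+\lambda^{-m},
\end{equation}
and the last term is omitted if $m=0$. The map $f$ has degree $d$, so $1,\lambda,\dots,\lambda^{d-1}$ is a basis of $\C(\lambda)$ over $\C(\mu)$. Let $\rho(\varphi)$ be the matrix of multiplication by $\varphi\in\C(\lambda)$ in this basis. Then $\rho$ is an injective ring homomorphism and $\rho(f)=\mu\Id$. We apply $\rho$ to matrices entrywise.

\begin{lemma}\label{lem-rho}
If $\varphi\in\mathcal F=\mathrm{span}\{\lambda^{-m},\dots,\lambda^{n-1}\}$, then $\rho(\varphi)$ is a polynomial of degree at most one in $\mu$. Moreover, there is a constant invertible symmetric matrix $B$ such that $\rho(\varphi)B$ is symmetric for every $\varphi\in\C(\lambda)$.
\end{lemma}

\begin{proof}
The polynomials $g=\lambda^mf$ and $\lambda^m$ are coprime, and the larger of their degrees is $d$. Hence every polynomial of degree less than $2d$ is uniquely of the form $\lambda^m\psi_0+g\psi_1$ with $\deg\psi_i<d$. Apply this to $\lambda^m\varphi\psi$, where $\deg\psi<d$. It gives $\varphi\psi=\psi_0+\mu\psi_1$, which is the first claim.

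Let $B$ be the Bezout matrix, defined by
\[
\frac{g(\lambda)\nu^m-g(\nu)\lambda^m}{\lambda-\nu}=\sum_{i,j=0}^{d-1}B_{ij}\lambda^i\nu^j .
\]
For generic $\mu$ let $\lambda_1,\dots,\lambda_d$ be the roots of $f(\lambda)=\mu$, and let $E=(\lambda_s^j)$ be their Vandermonde matrix. Then
\[
E\rho(\varphi)E^{-1}=\diag(\varphi(\lambda_s)),\qquad EBE^T=\diag(\lambda_s^{2m}f'(\lambda_s)).
\]
The second claim follows.
\end{proof}

The traces of $U$ and $V$ do not depend on $(x,t)$. In the next theorem we replace $U$ and $V$ by their traceless parts, which leaves the flow unchanged.

\begin{theorem}\label{thm-1}
Define $(x,t)$ and the potentials $A_i$ through \eqref{W} by
\begin{align}
n\ge2:&\quad (x,t)=(w+\tilde w,z),&& \cA=-\rho(U),&& \cB=-\rho(V-fU),\label{pos}\\
n=1:&\quad (x,t)=(\tilde z,z),&& \cA=\rho(fU),&& \cB=-\rho(V).\label{neg}
\end{align}
This is an exact, non-trivial reduction of the SDYM equation to $\KN(\Omega)$ with $\fg=\fsl(Nd)$. For $N=2$ the potentials lie in $\mathfrak{sp}(2d)$.
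\end{theorem}

\begin{proof}
We first check that the arguments of $\rho$ have entries in $\mathcal F$. At $\lambda=0$ they are all $O(\lambda^{-m})$. At $\lambda=\infty$, before the traces are removed, we have
\[
U=\tfrac12\lambda S^\infty+O(1),\qquad V=\tfrac12\Omega S^\infty+O(1),\qquad \Omega-\lambda f=O(1).
\]
For $n\ge2$ it follows that $U$ and $V-fU$ are $O(\lambda^{n-1})$. For $n=1$ both $fU$ and $V$ are bounded. By Lemma \ref{lem-rho}, $\cA$ and $\cB$ have degree at most one in $\mu$. They therefore define four potentials, which are differential polynomials in the unknowns.

The planes $H$ are $\langle\partial_{\tilde z},\partial_w-\partial_{\tilde w}\rangle$ and $\langle\partial_w,\partial_{\tilde w}\rangle$, and neither is totally null. The derivative parts of $(L,M)$ are $(\partial_x,\partial_t-\mu\partial_x)$ and $(-\mu\partial_x,\partial_t)$, respectively. In both cases $\cU=\rho(U)$ and $\cV=\rho(V)$. Since $\rho$ is an injective homomorphism, \eqref{flat} is equivalent to \eqref{flow}.

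The potentials are traceless. For $N=2$ let $\epsilon$ be the standard skew $2\times2$ matrix. For $X\in\fsl(2)$, Lemma \ref{lem-rho} gives
\[
(X\otimes\rho(\varphi))(\epsilon\otimes B)+(\epsilon\otimes B)(X\otimes\rho(\varphi))^T=(X\epsilon+\epsilon X^T)\otimes\rho(\varphi)B=0 .
\]
As $\epsilon\otimes B$ is constant, skew and invertible, the potentials lie in $\mathfrak{sp}(2d)$.

Non-triviality follows from Lemma \ref{lem-triv} below. In the present case the function $G^+$ of that lemma has upper right block $\alpha\otimes\rho(k\lambda/(k-\lambda))$. Its poles lie on $f(k)=\mu$, so it depends on $\mu$.
\end{proof}

\begin{remark}
For $\Omega=\lambda^{-1}$ and $N=2$, \eqref{neg} has the same symmetry plane and gauge group as the reduction in \cite{LLZ}. For $\Omega=\lambda^{-2}$, write $U=U^{(0)}+\lambda U^{(1)}$ and $V=V^{(0)}+\lambda^{-1}V^{(1)}+\lambda^{-2}V^{(2)}$. Then $\rho(\lambda^{-1})=\left(\begin{smallmatrix}0&1\\ \mu&0\end{smallmatrix}\right)$ and, after reordering the basis,
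\begin{align*}
A_w&=\begin{pmatrix}0&U^{(1)}\\0&0\end{pmatrix},&
A_{\tilde z}&=-\begin{pmatrix}U^{(0)}&0\\U^{(1)}&U^{(0)}\end{pmatrix},\\
A_z&=-\begin{pmatrix}V^{(0)}&V^{(1)}\\0&V^{(0)}\end{pmatrix},&
A_{\tilde w}&=\begin{pmatrix}V^{(2)}&0\\V^{(1)}&V^{(2)}\end{pmatrix}.
\end{align*}
\end{remark}

\section{Solutions in Cauchy matrix form}\label{sec-3}

\subsection{Solutions of $\KN(\Omega)$}

Solutions of the following type are known for the FL system \cite{Matsuno,LLZ,MHY2} and for positive flows \cite{LMZ1}. We need them for every $\Omega$, so we include the standard dressing argument.

Take distinct nonzero numbers $k_i,l_j$ and amplitudes $\alpha_i,\beta_j$. Put
\[
y_i=\varepsilon_ie^{k_ix+\Omega(k_i)t},\qquad \tilde y_j=\tilde\varepsilon_je^{-l_jx-\Omega(l_j)t},
\]
with small $\varepsilon_i,\tilde\varepsilon_j$. Define three block Cauchy matrices by
\[
(\mathbf M_1)_{ij}=\frac{k_il_j\beta_j\tilde y_j}{k_i-l_j},\qquad
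(\mathbf M_2)_{ji}=\frac{k_i\alpha_iy_i}{k_i-l_j},\qquad
(\mathbf M_3)_{ji}=\frac{l_j\alpha_iy_i}{k_i-l_j}.
\]

\begin{proposition}\label{prop-sol}
Let $\mathbf e$ denote a column of identity blocks, and let
\begin{equation}\label{uv}
u=(\alpha_1y_1,\alpha_2y_2,\dots)(\Id+\mathbf M_1\mathbf M_2)^{-1}\mathbf e,\qquad
v=(\beta_1\tilde y_1,\beta_2\tilde y_2,\dots)(\Id+\mathbf M_3\mathbf M_1)^{-1}\mathbf e .
\end{equation}
Then $\KN(\Omega)$ has a solution with $q=u_x$, $r=v_x$, $u_1=u$ and $v_1=v$. Its other unknowns satisfy
\begin{equation}\label{rec}
u_{j+1,x}=u_j+\cdots,\qquad v_{j+1,x}=-v_j+\cdots,
\end{equation}
where the dots are polynomials in the unknowns with terms of degree at least three.
\end{proposition}

\begin{proof}
Define the block matrix $T(\lambda)$ by
\begin{align*}
T_{11}&=\Id-\sum_j\frac{\lambda\,T_{12}(l_j)\beta_j\tilde y_j}{\lambda-l_j},&
T_{12}&=-\sum_i\frac{k_i\lambda\,T_{11}(k_i)\alpha_iy_i}{\lambda-k_i},\\
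T_{21}&=-\sum_j\frac{l_j\,T_{22}(l_j)\beta_j\tilde y_j}{\lambda-l_j},&
T_{22}&=\Id-\sum_i\frac{k_i\lambda\,T_{21}(k_i)\alpha_iy_i}{\lambda-k_i}.
\end{align*}
Evaluation at $k_i$ and $l_j$ gives linear systems with matrices $\Id+\mathbf M_1\mathbf M_2$ and $\Id+\mathbf M_3\mathbf M_1$. Solving them yields $\partial_\lambda T_{12}(0)=u$ and $T_{21}(0)=v$.

Near $k_i$, respectively $l_j$, the matrix $T$ is a holomorphic invertible matrix multiplied on the right by
\[
\begin{pmatrix}\Id&-\frac{k_i^2\alpha_iy_i}{\lambda-k_i}\\0&\Id\end{pmatrix},\qquad\text{respectively}\qquad
\begin{pmatrix}\Id&0\\-\frac{l_j\beta_j\tilde y_j}{\lambda-l_j}&\Id\end{pmatrix}.
\]
Elsewhere $T$ is close to $\Id$. Put $S=T\sigma T^{-1}$, and let $(\tau,\varphi)$ be $(x,\lambda)$ or $(t,\Omega)$. In $Y=T_\tau T^{-1}+\frac12\varphi S$ the poles of the triangular factors come multiplied by $\varphi(\lambda)-\varphi(k_i)$ or $\varphi(\lambda)-\varphi(l_j)$. They therefore cancel, and $Y$ is a Laurent polynomial.

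Now $T(0)$ is block lower unipotent and $T(\infty)$ is block upper triangular. Hence $Y_+=\frac12(\varphi S)_+$ with $S$ expanded at $\infty$, and $Y_-=\frac12(\varphi S)_-$ with $S$ expanded at $0$. For $\tau=x$ the matrix $Y$ has the form $U$, and $S_x=[U,S]$. So the expansion of $S$ at $\infty$ is $S^\infty$. Its expansion at $0$ has the form \eqref{S0} with $u_1=u$ and $v_1=v$. For $\tau=t$ we then get $Y=V$.

Thus $Te^{(\lambda x+\Omega t)\sigma/2}$ solves both linear equations, which proves \eqref{flow}. The off-diagonal blocks of $S_x=[U,S]$ at $\lambda=0$ give $q=u_x$, $r=v_x$ and \eqref{rec}.
\end{proof}

Together with Theorem \ref{thm-1}, this gives explicit solutions of the $\mathrm{SL}(Nd)$ SDYM equation.

\subsection{Interaction of three waves}

From now on we label the waves of both types by a single index $i$ and write $y_i$ for all exponentials. Thus $\partial_xy_i=\kappa_iy_i$ and $\partial_ty_i=\omega_iy_i$, where $(\kappa_i,\omega_i)=\pm(k,\Omega(k))$ for a wave of type $\pm$ and wave number $k$. For a set $I$ of waves put $\kappa_I=\sum_{i\in I}\kappa_i$ and $\omega_I=\sum_{i\in I}\omega_i$.

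Let $F$ be a function of the unknowns and their derivatives, holomorphic near zero. We evaluate it on the solution of Proposition \ref{prop-sol} and denote by $F_I$ the Taylor coefficient of $\prod_{i\in I}y_i$. We write $\{a,b,c\}=abc+cba$ and consider three waves:
\begin{equation}\label{three}
\begin{aligned}
&\text{wave 1: type $\pm$, wave number $p$, amplitude $a$;}\\
&\text{wave 2: type $+$, wave number $k$, amplitude $\gamma$;}\\
&\text{wave 3: type $-$, wave number $l$, amplitude $\beta$.}
\end{aligned}
\end{equation}
Put $a'=\{a,\beta,\gamma\}$ if wave 1 has type $+$, and $a'=\{a,\gamma,\beta\}$ if it has type $-$.

\begin{lemma}\label{lem-three}
For $|I|\le2$, $F_I$ is a Laurent polynomial in the wave numbers. Near any point with $k=l$ and $pl(p-l)\ne0$, the rational function $F_{123}$ has at most a simple pole, along $k=l$, and
\begin{equation}\label{shift}
\Res_{k=l}F_{123}=\pm\frac{pl^2}{l-p}\,F_1(p;a').
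\end{equation}
\end{lemma}

\begin{proof}
Multiply the exponentials of type $\pm$ by $s^{\pm1}$. This conjugates $T$ by $\diag(s\Id,\Id)$. Hence each monomial in $q$ or $u_j$ has one more factor of type $+$ than of type $-$, and the reverse holds for $r$ and $v_j$. In particular the unknowns have no quadratic terms. Their linear terms are \eqref{waves}, and the first claim follows.

According to the type of wave 1, \eqref{uv} gives
\[
u_{123}=-\frac{pkl\,a'}{(p-l)(k-l)}\qquad\text{or}\qquad v_{123}=-\frac{pkl\,a'}{(k-p)(k-l)} .
\]
So \eqref{shift} holds for $u$ and $v$. Products of linear coefficients have no pole along $k=l$. On $k=l$ we have $(\kappa_{123},\omega_{123})=(\kappa_1,\omega_1)$ and $\kappa_1\neq0$. Therefore \eqref{shift} is preserved by differentiation and by the recursion \eqref{rec}. It also passes to any $F$, because only the linear part of $F$ contributes to the pole.
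\end{proof}

\section{Minimality of the gauge group}\label{sec-4}

\begin{theorem}\label{thm-2}
Suppose that the SDYM equation with gauge algebra $\fg\subset\mathfrak{gl}(R,\C)$ has a non-trivial reduction to $\KN(\Omega)$. Then $\fg$ contains a subalgebra isomorphic to $\fsl(N)^{\oplus d}$. Consequently $R\ge Nd$, and the semisimple part of $\fg$ has rank at least $(N-1)d$.
\end{theorem}

The proof has two parts. First we show that, for generic $\mu$, the connection \eqref{flat} resonates with at least $d$ wave numbers. Then we attach a copy of $\fsl(N)$ to each resonance.

\subsection{Gauging away the waves}

Fix a reduction. Let $\cU^0,\cV^0$ be the values of $\cU,\cV$ on the zero solution, and put $P=\ad\cU^0$ and $Q=\ad\cV^0$. We evaluate $\cU,\cV$ on the solutions of section \ref{sec-3} and work modulo $y_i^2$. The equation $G_x=\cU G-G\cU^0$ for $G=\Id+\sum_{I\neq\emptyset}G_I\prod_{i\in I}y_i$ reads
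\begin{equation}\label{GI}
(\kappa_I-P)G_I=\sum_{\emptyset\ne I'\subset I}\cU_{I'}G_{I\setminus I'},\qquad G_\emptyset=\Id .
\end{equation}
It has a unique solution, rational in the wave numbers and in $\mu$.

By \eqref{flat}, the series $G_t-\cV G+G\cV^0$ solves the same equation and has no constant term, so it vanishes. Thus \eqref{GI} also holds with $(\kappa,P,\cU)$ replaced by $(\omega,Q,\cV)$. We call this its \emph{$t$-version}.

For a single wave of type $\pm$, wave number $k$ and amplitude $a$, we write $G_1=G^\pm(k;a)$. It is $\fg$-valued and linear in $a$. Multiplying \eqref{GI} and its $t$-version by $W$ gives
\begin{equation}\label{hom}
\left(\pm W(\mu)\begin{pmatrix}k\\ \Omega(k)\end{pmatrix}+\begin{pmatrix}\ad\cA^0\\ \ad\cB^0\end{pmatrix}\right)G^\pm=-\begin{pmatrix}\cA_1\\ \cB_1\end{pmatrix}.
\end{equation}

We shall use two elementary facts.
\begin{itemize}
\item[(A)] Fix a regular $\mu$. Suppose that $X$ has a pole along an irreducible hypersurface in the space of wave numbers, while $(\kappa_I-P)X$ and $(\omega_I-Q)X$ do not. Then the leading coefficient of $X$ is a joint eigenvector of $P$ and $Q$. Hence $\kappa_I$ and $\omega_I$ are both constant on the hypersurface.
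\item[(B)] The function $\Omega(k+s)-\Omega(k)$ is constant in $k$ only for $s=0$, since a periodic rational function $\Omega'$ would be constant. It follows that $\Omega(k)+\Omega(s-k)$ is constant in $k$ for at most one $s$.
\end{itemize}

\begin{lemma}\label{lem-triv}
The reduction is trivial if and only if $G^+$ and $G^-$ are independent of $\mu$.
\end{lemma}

\begin{proof}
Suppose that $G^\pm$ is independent of $\mu$. Comparing powers of $\mu$ in \eqref{hom} gives $\delta A_i=-\partial_i\chi-[A_i^0,\chi]$ with $\chi=G^\pm y$. If $k\neq0$ is a pole of $G^\pm$, take for $\chi$ the constant term of the Laurent expansion of $G^\pm y$ at $k$.

Conversely, suppose that $\chi$ exists. Let $\mu,\mu'$ be regular values at which $\pm k$ is not an eigenvalue of $P$. Then $\chi-G^\pm|_\mu\,y$ is annihilated by the scalar operator $\det(\partial_x-P(\mu))$, and likewise for $\mu'$. Applying both operators to the difference gives $G^\pm|_\mu=G^\pm|_{\mu'}$.
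\end{proof}

\subsection{Counting the resonances}

For regular $\mu$, let $\Lambda(\mu)$ be the finite set of nonzero poles of $k\mapsto G^\pm(k;a)$, for both signs and all amplitudes.

\begin{lemma}\label{lem-count}
If the reduction is non-trivial, then $|\Lambda(\mu)|\ge d$ for generic $\mu$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-triv}, one of the functions $G^\pm(\,\cdot\,;a)$ depends on $\mu$. It has no pole along a line $\mu=\mu_0$, even for $\mu_0=\infty$. Indeed, by \eqref{nn} some row of $W(\mu_0)$ is nonzero. The product of this row with $(k,\Omega(k))^T$ is not constant, so the corresponding operator in \eqref{hom} is invertible for generic $k$.

A non-constant rational function of $\mu$ has a pole on $\mathbb P^1$. Hence the polar set of $G^\pm$ contains an irreducible curve $\Gamma\subset\mathbb P^1\times\mathbb P^1$ on which neither $k$ nor $\mu$ is constant. The points of $\Gamma$ over a generic $\mu$ give distinct elements of $\Lambda(\mu)$. It suffices to show that the function $\mu$ has degree at least $d$ on the normalization $\tilde\Gamma$.

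Since $k$ maps $\tilde\Gamma$ onto $\mathbb P^1$, there is a point $o\in\tilde\Gamma$ at which $|\Omega(k)|/(1+|k|)\to\infty$. Change $\mu$ by a M\"obius transformation so that $\mu(o)=\infty$, and write $W=W_0+\mu W_1$. Take the leading coefficient of $G^\pm$ along $\Gamma$ in \eqref{hom}. It shows that the entries of $W(\mu)(k,\Omega)^T$ are, up to sign, eigenvalues of $\ad\cA^0$ and $\ad\cB^0$. These operators have degree at most one in $\mu$, so
\begin{equation}\label{bound}
(W_0+\mu W_1)(k,\Omega(k))^T=O(1+|\mu|)\quad\text{on }\Gamma .
\end{equation}
Divide by $\mu\Omega$ and let the point tend to $o$. This shows that the second column of $W_1$ vanishes. As $\det W\not\equiv0$, the second column of $W_0$ does not vanish. Now \eqref{bound} gives
\[
|\Omega(k)|\le C(1+|\mu|)(1+|k|)\quad\text{on }\Gamma .
\]
Thus $\mu$ has a pole of order at least $m$ at a point over $k=0$, and of order at least $n-1$ at a point over $k=\infty$. Its degree is at least $m+n-1=d$.
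\end{proof}

\subsection{The Lie algebra of the resonances}

Fix a regular $\mu$ and write $\Lambda=\Lambda(\mu)$. For $\lambda\in\Lambda$ define the elements of $\fg$
\begin{equation}
e^+_\lambda(\alpha)=\Res_{k=\lambda}k^{-2}G^+(k;\alpha),\qquad
e^-_\lambda(\beta)=\Res_{k=\lambda}k^{-1}G^-(k;\beta).
\end{equation}
The function $(\pm k-P)G^\pm$ is holomorphic at $\lambda$. So applying $P^j$ to these residues inserts a factor $(\pm k)^j$. If the linear maps $e^+_\lambda$ and $e^-_\lambda$ were both zero, $G^\pm$ would therefore have no pole at $\lambda$. Hence at least one of them is nonzero.

\begin{lemma}\label{lem-rel}
For $\lambda,\nu\in\Lambda$,
\begin{subequations}\label{rel}
\begin{align}
[e^+_\nu(\gamma),e^-_\lambda(\beta)]&=0\qquad(\lambda\ne\nu),\label{rel-a}\\
[[e^+_\nu(\gamma),e^-_\nu(\beta)],e^+_\lambda(a)]&=\delta_{\lambda\nu}\,e^+_\lambda(\{a,\beta,\gamma\}),\label{rel-b}\\
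[[e^+_\nu(\gamma),e^-_\nu(\beta)],e^-_\lambda(a)]&=-\delta_{\lambda\nu}\,e^-_\lambda(\{a,\gamma,\beta\}).\label{rel-c}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
We use the waves \eqref{three}.

\emph{Second order.} Put $Z=G_{23}-G_2G_3$ and $Z'=G_{23}-G_3G_2$. Since $P$ is a derivation, \eqref{GI} gives
\[
(\kappa_{23}-P)Z=\cU_{23}+[\cU_3,G_2],\qquad (\kappa_{23}-P)Z'=\cU_{23}+[\cU_2,G_3],
\]
and the $t$-versions hold too. Here $\kappa_{23}=k-l$ and $\omega_{23}=\Omega(k)-\Omega(l)$. Apply (A), (B) and Lemma \ref{lem-three} in the region $kl\ne0$. The poles of $Z$ lie on $k\in\Lambda$ or $k=l$. The poles of $Z'$ lie on $l\in\Lambda$ or $k=l$.

Multiply $[G_2,G_3]=Z'-Z$ by $k^{-2}l^{-1}$ and integrate over the torus $|k-\nu|=2\delta$, $|l-\lambda|=\delta$, with $\delta$ small. The term $Z$ contributes nothing, because it is holomorphic in $l$ inside the second circle. In the term $Z'$, the only possible pole inside the first circle is $k=l$, and it lies there only if $\lambda=\nu$. Hence
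\begin{equation}\label{ef}
[e^+_\nu(\gamma),e^-_\lambda(\beta)]=\delta_{\lambda\nu}\Res_{l=\nu}l^{-1}h(l),\qquad
h(l)=\Res_{k=l}k^{-2}G_{23}.
\end{equation}
We have used that $G_3G_2$ has no pole along $k=l$. This proves \eqref{rel-a}.

\emph{Third order.} Write $G=\hat G(\Id+y_1X)$, where $\hat G=G|_{y_1=0}$. Then
\[
(\partial_x+\kappa_1-P)X=\hat G^{-1}\,\frac{\partial\cU}{\partial y_1}\,\hat G .
\]
The coefficient of $y_2y_3$ is
\begin{equation}\label{X}
(\kappa_{123}-P)X_{23}=\cU_{123}+[\cU_1,G_{23}]+\mathcal R,
\end{equation}
where $\mathcal R$ is a polynomial in $\cU_1,\cU_{12},\cU_{13},G_2,G_3$. The $t$-version holds as well.

Fix a generic $l$ and work near $(p,k)=(\lambda,l)$. There the right-hand sides of \eqref{X} and its $t$-version have poles only along $k=l$. By (A), any other polar curve of $X_{23}$ through this point is a line on which $\kappa_{123}$ and $\omega_{123}$ are constant. There are two cases.
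\begin{itemize}
\item If wave 1 has type $+$, then $\Omega(p)+\Omega(\lambda+l-p)$ would be constant.
\item If wave 1 has type $-$, then $\Omega(p+l-\lambda)-\Omega(p)$ would be constant.
\end{itemize}
For generic $l$, (B) excludes both. Therefore
\begin{equation}\label{reg}
\Res_{k=l}k^{-2}X_{23}\quad\text{is holomorphic at }p=\lambda .
\end{equation}

We now compute this residue for $p\neq\lambda$ near $\lambda$. We have
\[
[\cU_1,G_{23}]=(\kappa_{123}-P)[G_1,G_{23}]-[G_1,(\kappa_{23}-P)G_{23}].
\]
By \eqref{GI}, $(\kappa_{23}-P)G_{23}$ is holomorphic at $k=l$. The same is true of $\mathcal R$ and $(\kappa_{123}-P)^{-1}$. So \eqref{X} and \eqref{shift} give
\[
\Res_{k=l}k^{-2}X_{23}=[G^\pm(p;a),h(l)]\pm\frac{p}{l-p}\,G^\pm(p;a').
\]
Multiply by $p^{-2}$ for type $+$ and by $p^{-1}$ for type $-$, and take the residue at $p=\lambda$. By \eqref{reg},
\[
[h(l),e^+_\lambda(a)]=\Res_{p=\lambda}\frac{G^+(p;a')}{p(l-p)},\qquad
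[h(l),e^-_\lambda(a)]=-\Res_{p=\lambda}\frac{G^-(p;a')}{l-p}.
\]
These are identities between rational functions of $l$. Multiply them by $l^{-1}$ and take the residue at $l=\nu$. With \eqref{ef} this yields \eqref{rel-b} and \eqref{rel-c}.
\end{proof}

The relations \eqref{rel} are those of the Jordan pair of rectangular matrices. The next lemma is a variant of the Tits-Kantor-Koecher construction for that pair.

\begin{lemma}\label{lem-lie}
The algebra $\fg$ contains $\fsl(N)^{\oplus|\Lambda|}$.
\end{lemma}

\begin{proof}
The triple products span the spaces of amplitudes. By \eqref{rel}, if one of $e^\pm_\lambda$ were zero, the other would be zero too. So both are nonzero. The kernel of $e^+_\lambda$ is invariant under the maps $a\mapsto\{a,\beta,\gamma\}$, which act irreducibly. Hence $e^+_\lambda$ is injective, and so is $e^-_\lambda$.

Let $\gamma$ be a matrix unit. The elements $E=e^+_\lambda(\gamma)$, $F=e^-_\lambda(\gamma^T)$ and $[E,F]$ form an $\fsl(2)$-triple, which acts on the finite-dimensional space $\fg$. A nonzero weight vector killed by $F$ has weight at most $0$. If its weight is $0$, it is killed by $E$ as well.

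Let $\alpha$ be any matrix unit. The vector $[E,e^+_\lambda(\alpha)]$ has weight at least $2$. It is killed by $F$, by the Jacobi identity and the symmetry $\{\alpha,\beta,\gamma\}=\{\gamma,\beta,\alpha\}$. So it vanishes. For $\nu\neq\lambda$, the vector $e^+_\nu(\alpha)$ has weight $0$ and is killed by $F$, hence by $E$. Thus all the elements $e^+$ commute with each other. In the same way, so do all the elements $e^-$.

It follows that the spaces
\[
\mathfrak s_\lambda=\operatorname{im}e^+_\lambda\oplus[\operatorname{im}e^+_\lambda,\operatorname{im}e^-_\lambda]\oplus\operatorname{im}e^-_\lambda
\]
are mutually commuting subalgebras. The sum is direct because $\sum_\gamma[e^+_\lambda(\gamma),e^-_\lambda(\gamma^T)]$, taken over all matrix units, acts on the summands by $N,0,-N$.

The off-diagonal blocks of $\fsl(N)$ satisfy the same relations, and the block diagonal part acts faithfully on them. Hence the assignment
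\[
e^+_\lambda(\alpha)\mapsto\begin{pmatrix}0&\alpha\\0&0\end{pmatrix},\qquad
e^-_\lambda(\beta)\mapsto\begin{pmatrix}0&0\\ \beta&0\end{pmatrix}
\]
extends to a homomorphism of $\mathfrak s_\lambda$ onto $\fsl(N)$. By Levi's theorem, $\mathfrak s_\lambda$ contains a copy of $\fsl(N)$. These copies commute and are simple, so their sum is direct.
\end{proof}

\subsection{Proof of Theorem \ref{thm-2} and consequences}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Lemmas \ref{lem-count} and \ref{lem-lie} give $\fsl(N)^{\oplus d}\subset\fg$, and the bound on the rank follows. Decompose $\C^R$ into irreducible modules of this subalgebra. A summand on which $j\geq1$ of the factors act non-trivially has dimension at least $N^j\ge jN$. Every factor acts non-trivially on some summand, so $R\ge Nd$.
\end{proof}

\begin{corollary}
The smallest matrix size of a non-trivial reduction to $\KN(\Omega)$ is exactly $Nd$. For $N=2$, the group $\mathrm{Sp}(2d)$ has both the smallest matrix size and the smallest rank. It is $\mathrm{Sp}(2n-2)$ for $\Omega=\lambda^n$ and $\mathrm{Sp}(2m)$ for $\Omega=\lambda^{-m}$.

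Only the scalar derivative NLS and FL flows, $\Omega=c_2\lambda^2+c_0$ and $\Omega=c_{-1}\lambda^{-1}+c_0$, are non-trivial reductions with $R\le3$ and $N=2$. No finite-dimensional gauge algebra gives non-trivial reductions to all the flows.
\end{corollary}

The following two remarks explain the hypotheses in Definition \ref{def}.

\begin{remark}
A trivial reduction carries no information on the solitons at any order in $y_i$, modulo $y_i^2$. To see this, we show by induction on $|I|$ that every $G_I$ is independent of $\mu$. As in Lemma \ref{lem-count}, $G_I$ has no pole along $\mu=\mu_0$. By (A), a pole that moves with $\mu$ would give infinitely many hyperplanes $\kappa_I=s$ on which $\omega_I$ is constant. For $|I|=2$ this contradicts (B). For $|I|\ge3$ it would force $\Omega'$ to be constant. So $G$ is a gauge transformation, independent of $\mu$, from the soliton potentials to $A_i^0$.
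\end{remark}

\begin{remark}
On a totally null plane, every equation would have non-trivial abelian reductions. For $H=\langle\partial_{\tilde z},\partial_{\tilde w}\rangle$, the potentials $A_{\tilde z}=\partial_wF$, $A_{\tilde w}=\partial_zF$, $A_z=A_w=0$ are self-dual for any scalar function $F(z,w)$. For $H=\langle\partial_w,\partial_{\tilde z}\rangle$, every connection pulled back from $\C^4/H$ is self-dual.

In the first case $W$ is constant, and the proof still applies if $G^\pm$ has a pole that moves with $\mu$. Then \eqref{bound} gives $|k|+|\Omega|\le C(1+|\mu|)$, so $\fg$ even contains $\fsl(N)^{\oplus(d+1)}$.
\end{remark}

\section{Concluding remarks}\label{sec-5}

We have obtained every flow of the matrix KN hierarchy from the four-dimensional SDYM equation and determined the smallest size of the gauge group. This gives a quantitative form of Ward's conjecture for the hierarchy: the size is $N$ times one less than the degree of the dispersion curve. It also explains why $\mathrm{SL}(2)$ suffices in \cite{LLZ}. The dispersion curve of the FL system is a conic.

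There is no conflict with \cite{LMZ1,LZ}, where one gauge group serves a whole hierarchy. Theorem \ref{thm-2} shows that the auxiliary times used there cannot be replaced by symmetries of the kind considered here unless the group is enlarged.

The lower bound concerns potentials that, in some gauge, are local, autonomous and holomorphic at the zero solution. We have not treated nonlocal or singular substitutions, or the real forms of the gauge group that correspond to conjugate reductions. The proof uses the flow only through its dispersion relation and the residue formula \eqref{shift}. It may therefore adapt to other hierarchies whose soliton phase shifts are known.

\appendix
\section{Other conformal symmetries}\label{app}

Let $\mathfrak n$ be a four-dimensional Lie algebra of conformal Killing vectors that are linearly independent on an open subset of $\C^4$. Let $\mathfrak h\subset\mathfrak n$ be a two-dimensional subalgebra whose orbits are not totally null. Suppose that the space of $\mathfrak h$-orbits has coordinates $(x,t)$ on which $\mathfrak n$ acts by translations.

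Replace the coordinate frame by an $\mathfrak n$-invariant null frame of the same orientation, and let $A_i$ be the components of the potential in this frame. Definition \ref{def} then applies without change, with $\partial_i$ read as the frame vectors.

\begin{proposition}
Theorem \ref{thm-2} holds for these reductions.
\end{proposition}

\begin{proof}
In a general null frame, $L$ and $M$ acquire terms $\xi\partial_\mu$ and $\eta\partial_\mu$, where $\xi,\eta$ are polynomials of degree at most three in $\mu$. Self-duality means that $[L,M]$ is a linear combination of $L$ and $M$ \cite[Ch.~13]{MW}. By invariance, $W$, $\xi$ and $\eta$ depend only on $\mu$, and \eqref{nn} holds as before. Multiplying by $W^{-1}$ we obtain commuting operators
\[
\partial_x+a(\mu)\partial_\mu-\cU,\qquad \partial_t+b(\mu)\partial_\mu-\cV .
\]
If $\xi=\eta=0$, section \ref{sec-4} applies word for word. We show that otherwise the reduction is trivial.

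Commutativity gives $ab'=ba'$. So some nonzero constant combination of the two operators contains no $\partial_\mu$. For a plane wave, this combination determines a rational function $G^\pm(k,\mu)$ algebraically, as in \eqref{GI}. By commutativity it solves the other linearized equation too. Thus $G^\pm$ satisfies \eqref{hom} with the additional term $(\xi,\eta)^T\partial_\mu G^\pm$.

Suppose that, for generic $k$, $G^\pm$ has a pole of order $s$ at some $\mu_0\in\mathbb P^1$. The terms of order $s+1$ force $\xi(\mu_0)=\eta(\mu_0)=0$, so $\mu_0$ does not depend on $k$. The terms of order $s$ then show that the leading coefficient is annihilated by the two operators in \eqref{hom} at $\mu_0$, shifted by the constants $-s\xi'(\mu_0)$ and $-s\eta'(\mu_0)$. By \eqref{nn}, one of them is invertible for generic $k$, a contradiction.

Hence $G^\pm$ has no poles in $\mu$ and is independent of $\mu$. The first part of the proof of Lemma \ref{lem-triv} shows that the reduction is trivial.
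\end{proof}

\end{document}
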